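\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,mathrsfs}
\newtheorem*{lemma}{Lemma}
\newtheorem*{prop}{Proposition}
\newtheorem*{thm}{Theorem}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\Top}{\operatorname{Top}}
\newcommand{\adj}{\operatorname{adj}}
\newcommand{\codim}{\operatorname{codim}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\cO}{\mathscr O}
\newcommand{\cN}{\mathscr N}
\newcommand{\cB}{\mathscr B}

\begin{document}

\title[The Null-Cone of a Centraliser]{The Components of the Null-Cone of a Centraliser in Type $A$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\textbf{Abstract}.

Let $e$ be a nilpotent element of $\mathfrak{gl}(n)$, $\lambda$ its Jordan type and $\mathfrak g_e$ its centraliser. The null-cone $\cN\subset\mathfrak g_e^*$ is cut out by the symmetric invariants of $\mathfrak g_e$ with no constant term. Up to an affine factor it is the tangent cone at $e$ to the variety of nilpotent matrices.

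Panyushev, Premet and Yakimova proved that $\cN$ is a complete intersection and posed the problem of describing its irreducible components. Their number was known for rectangles, hooks and partitions with two parts.

We solve the problem for every $\lambda$. The components are indexed by the semi-standard tableaux of shape $\lambda$ and content $\kappa$, where $\kappa$ is obtained by rounding a convex polygon attached to $\lambda$. The component of a tableau is constructed from triangular matrices over $\mathbb C[[t]]$ by modifications of rank one.

We also count the components which have a Weierstrass section, write down a section for each of them, and list all $\lambda$ for which $\cN$ is reduced.

\section{Introduction}\label{1}

We work over $\mathbb C$. A component always means an irreducible component. Exponents in a partition denote repeated parts.

\subsection{The Null-Cone}\label{1.1}

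Let $e\in\mathfrak g=\mathfrak{gl}(n)$ be nilpotent of Jordan type $\lambda=(\lambda_1\geq\dots\geq\lambda_k>0)$. View $\mathscr I:=S(\mathfrak g_e)^{\mathfrak g_e}$ as an algebra of functions on $\mathfrak g_e^*$. The null-cone $\cN$ is the subscheme of $\mathfrak g_e^*$ defined by the invariants with no constant term. For $e=0$ it is the nilpotent variety, which is reduced and irreducible by Kostant \cite{K}.

Panyushev, Premet and Yakimova \cite{PPY} proved that $\mathscr I$ is polynomial on $n$ generators and that these form a regular sequence. They deduced that the tangent cone at $e$ to the nilpotent variety is the product of $\cN$ with an affine space. They noted that $\cN$ can have many components, and called the problem of describing them ``wide open'' \cite[0.6]{PPY}. That problem is the subject of this paper.

\subsection{Weierstrass Sections}\label{1.2}

Call a point of $\cN$ \textit{regular} if the differentials of the $n$ generators are independent there. Such a point lies on just one component.

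A \textit{Weierstrass section} \cite{PV} is an affine subspace of $\mathfrak g_e^*$ whose coordinate ring is identified with $\mathscr I$ by restriction. It meets $\cN$ in a single point, which is regular. We say that the component through this point has a Weierstrass section.

\subsection{Earlier Work}\label{1.3}

Brown and Brundan \cite{BB} gave explicit generators of $\mathscr I$ and one Weierstrass section for each $e$.

If $\lambda$ is a rectangle, then $\cN$ is a jet scheme of a nilpotent variety. It is reduced and irreducible by the work of Musta\c t\u a and Eisenbud--Frenkel \cite[Appendix]{Mu}.

Yakimova \cite[Sect. 7]{Y} found that there are $b+1$ components for the hook $(p,1^b)$ with $p>1$, and $\min(p-q,q)+1$ components for $(p,q)$. She also showed that $\cN$ is not reduced for $(4,2)$, which disproved \cite[Conjecture 5.1]{PPY}. We know of no further families for which the components had been counted.

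\subsection{Tableaux and Main Results}\label{1.4}

Set $r=k+1$, $\lambda_r=0$ and $\sigma_m=\lambda_1+\dots+\lambda_m$. For $0\leq i\leq k$ let $\ell_i=n-\sigma_{k-i}$, the sum of the $i$ smallest non-zero parts, and set $\ell_r=n$. Let $P$ be the largest convex function on $[0,r]$ with $P(i)\leq\ell_i$ for all $i$. Define
$$\kappa=(\kappa_1,\dots,\kappa_r),\qquad \kappa_i=\lfloor P(i)\rfloor-\lfloor P(i-1)\rfloor .$$

Concretely, choose $m_0\leq r$ maximising $\sigma_{m_0-1}/m_0$. The slopes of $P$ are $\lambda_k,\dots,\lambda_{m_0}$, followed by $\sigma_{m_0-1}/m_0$ taken $m_0$ times. So up to order, $\kappa$ is obtained from $\lambda$ by \textit{redistributing the boxes of its first $m_0-1$ rows as evenly as possible over $m_0$ rows}.

In Section \ref{5} we construct a bijection $T\mapsto\mathscr C_T$ from the semi-standard tableaux of shape $\lambda$ and content $\kappa$ onto the components of $\cN$. In particular
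$$\text{the number of components of }\cN\text{ is the Kostka number }K_{\lambda,\kappa}.$$

Let $k_1,\dots,k_s$ be the multiplicities of the distinct non-zero parts of $\lambda$, starting from the largest. In Section \ref{6} we show that exactly
$$\mathbf w(\lambda):=(k_2+1)\cdots(k_s+1)$$
components have a Weierstrass section, and that $\cN$ is non-reduced along all the others.

In Section \ref{7} we deduce that $\cN$ is irreducible only for rectangles. We also prove that it is reduced exactly when $\lambda$ is a rectangle, a hook, of the form $(p+1,p^{k-1})$, or satisfies $\lambda_1\leq3$ and $\lambda_2\leq2$.

By \ref{1.1} the same count and the same list apply to the tangent cones of the nilpotent variety.

\subsection{The Method}\label{1.5}

We first replace $\cN$ by a set of $r\times r$ matrices over $\mathbb C[[t]]$, with elementary divisors $t^{\lambda_i}$ and with characteristic polynomial having Newton polygon $P$. If $P$ has a non-integral slope, these matrices cannot be made triangular.

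The main step (\ref{4.3}) is to multiply them by invertible matrices of the form $1+v\phi$, with $v$ a column and $\phi$ a row. This preserves the elementary divisors. We show that it can change the characteristic polynomial into any other sufficiently general one whose Newton polygon has the same integral part, and that it matches the components of maximal dimension. Euclid's algorithm then breaks the polygon into pieces of width one. This leaves triangular matrices, whose components are given by tableaux.

The formula for the effect of $1+v\phi$ is the one used for pole assignment in control theory \cite{W}. What makes it reversible over $\mathbb C[[t]]$ is an integral basis going back to Ore \cite{O}.

\subsection{Related Weight Multiplicities}\label{1.6}

Fix a regular semisimple element $\gamma$ of a loop group. The lattices $L$ for which $\gamma L$ has a given position relative to $L$ form a variety introduced by Kottwitz and Viehmann \cite{KV}. Chi \cite{C} conjectured that the orbits of the centraliser of $\gamma$ on its top components are counted by a weight multiplicity, and proved this for split $\gamma$. He \cite{H} treated integral Newton points. Shimada \cite{S} recently proved the general case, using the corresponding theorem of Nie \cite{N} and Zhou--Zhu \cite{ZZ} for affine Deligne--Lusztig varieties.

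The passage from $P$ to $\kappa$ is the rounding of the Newton point which occurs there (see also \cite{HV}). For $\cN$ one must also let $\gamma$ vary and show that its components are not permuted as it does so. Our argument deals with both matters together and does not use these theorems.

\section{Matrices over Power Series}\label{2}

Set $\cO=\mathbb C[[t]]$ and $F=\mathbb C((t))$. Let $\ord$ be the order in $t$, extended to Puiseux series.

\subsection{Cylinders}\label{2.1}

A \textit{cylinder} in a free $\cO$-module of finite rank is the inverse image of a constructible set under reduction modulo some $t^N$. Its closure, codimension and components are defined through that set, and do not depend on $N$. All our maps between cylinders commute with reduction. Their fibres are always taken modulo $t^N$, with $N$ large.

For a constructible set or a cylinder $X$, let $\Top X$ be the set of components of maximal dimension of its closure. If $X$ is a finite disjoint union of such sets $X_i$, then $\Top X$ is the disjoint union of the $\Top X_i$ for the $X_i$ of maximal dimension.

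\begin{lemma} Suppose that a morphism maps a constructible set $X$ onto a constructible set $X'$, and that all the fibres in $X$ are irreducible of dimension $d$. Then $\dim X=\dim X'+d$ and the map induces a bijection $\Top X\to\Top X'$.
\end{lemma}

\begin{proof} The dimension formula is standard. It shows that each member of $\Top X$ dominates a member of $\Top X'$, and that all of the latter occur. A member of $\Top X$ is dense in the general fibre over its image, since that fibre is irreducible of dimension $d$. So it is determined by its image.
\end{proof}

\subsection{The Invariants}\label{2.2}

Take $p=k$ or $p=r$ and set $D=\diag(t^{\lambda_1},\dots,t^{\lambda_p})$. For $Y\in M_p(\cO)$ and $I\subset\{1,\dots,p\}$, let $Y_I$ be the principal submatrix and $\lambda_I=\sum_{i\in I}\lambda_i$. Then
$$\det(D+xY)=\sum_{m=0}^p x^mt^{n-\sigma_m}c_m(Y),\qquad c_m(Y):=\sum_{|I|=m}t^{\sigma_m-\lambda_I}\det Y_I.\eqno(1)$$
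Let $c_{m,a}$ be the coefficient of $t^a$ in $c_m$.

If $|I|=m$ and $i\in I$, then $\sigma_m-\lambda_I\geq\lambda_m-\lambda_i$. So $c_m$ modulo $t^{\lambda_m}$ depends only on the $Y_{ij}$ modulo $t^{\min(\lambda_i,\lambda_j)}$. In particular it does not involve row or column $r$.

We use two known results.

\medskip
$(A)$ \cite[Thm. 4.1]{BB}. The space $\mathfrak g_e^*$ can be identified with $\bigoplus_{i,j}\cO/t^{\min(\lambda_i,\lambda_j)}\cO$ so that the $n$ functions $c_{m,a}$ with $1\leq m\leq k$, $0\leq a<\lambda_m$ freely generate $\mathscr I$.

\medskip
$(B)$ \cite[Sect. 5]{PPY}. For every partition, $\cN$ has codimension $n$ in $\mathfrak g_e^*$.

\medskip
In the notation of \cite{BB} the identification is $Y_{ij}=\sum_ae_{i,j;\lambda_j-1-a}\,t^a$, and $c_{m,a}$ is the invariant $x_{\sigma_m-a}$.

Let $\cN_p\subset M_p(\cO)$ be the cylinder defined by $c_m\equiv0$ modulo $t^{\lambda_m}$ for $1\leq m\leq k$. It is the inverse image of $\cN$ under a linear surjection. So $\cN$, $\cN_k$ and $\cN_r$ have the same components, all of codimension $n$.

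\subsection{A Density Lemma}\label{2.3}

On $\cN_r$ set $u_m=c_{m,\lambda_m}$ for $1\leq m\leq r$. In particular $u_r=\det Y(0)$.

\begin{lemma} The map $u=(u_1,\dots,u_r)$ from any component of $\cN_r$ to $\mathbb C^r$ is dominant.
\end{lemma}

\begin{proof} The $c_m$ are unchanged if $1$ is added to all $r$ parts of $\lambda$. Thus the zero set of $u$ in $\cN_r$ is the inverse image of the null-cone for $(\lambda_1+1,\dots,\lambda_r+1)$. By $(B)$ it has codimension $n+r$. A component of $\cN_r$ is a cone of codimension $n$, so the fibre of $u$ over $0$ is non-empty and has codimension $r$ in it. This forces $u$ to be dominant.
\end{proof}

\section{Newton Polygons}\label{3}

\subsection{Non-degenerate Polynomials}\label{3.1}

Let $\chi=x^m+a_1x^{m-1}+\dots+a_m\in\cO[x]$, with $a_0=1$ and $a_m\neq0$. Its Newton polygon $P_\chi$ is the largest convex function on $[0,m]$ with $P_\chi(i)\leq\ord a_i$. The slopes of $P_\chi$ are the orders of the roots. The \textit{floor} of $\chi$ is the sequence $b_i=\lfloor P_\chi(i)\rfloor$, $0\leq i\leq m$. One has $b_0=0$ and $b_i\leq b_m=\ord a_m$.

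By Newton's method, to give the leading terms of the roots is the same as to give $P_\chi$ and the coefficients of $t^{P_\chi(i)}$ in the $a_i$.

\medskip
\textbf{Definition.} Call $\chi$ \textit{non-degenerate} if its $m$ roots have distinct leading terms. Its \textit{class} $[\chi]$ is the set of monic polynomials of degree $m$ whose roots have these same leading terms.

\medskip
The class is defined by $\ord(a_i'-a_i)>P_\chi(i)$ for all $i$, so it is an irreducible cylinder. For a given polygon, non-degeneracy is an open condition on the above coefficients. It holds if only those at the vertices are non-zero, since the leading coefficients of the roots then solve binomial equations.

Suppose that $\chi=\chi_1\chi_2$ is non-degenerate, with monic factors. The leading terms of the roots of each $\chi_i$ form a Galois stable set. Hence multiplication is a bijection $[\chi_1]\times[\chi_2]\to[\chi]$. The order of the resultant is constant on $[\chi_1]\times[\chi_2]$, because the order of the difference of two roots is the smaller of their orders.

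\subsection{An Integral Basis}\label{3.2}

Set $h_i=x^i+a_1x^{i-1}+\dots+a_i$. The next lemma is a case of Ore's theorem \cite{O}, in the form given in \cite{EMN}. We include the short proof.

\begin{lemma} Let $\chi$ be non-degenerate with floor $b$. Then the $t^{-b_i}h_i$, $0\leq i<m$, form an $\cO$-basis of the integral closure $R$ of $\cO$ in $F[x]/(\chi)$.
\end{lemma}

\begin{proof} Let $\theta$ be a root and $0<i<m$. One has
$$h_i(\theta)=\sum_{j\leq i}a_j\theta^{i-j}=-\sum_{j>i}a_j\theta^{i-j}.$$
If $\ord\theta\geq P_\chi(i)-P_\chi(i-1)$, then by convexity each term of the first sum has order at least $P_\chi(i)$. Otherwise this holds for the second sum. So the lattice $R'$ spanned by the $t^{-b_i}h_i$ lies in $R$.

By non-degeneracy the discriminant of $\chi$ has order $2\sum_{i<m}P_\chi(i)$. That of $R'$ therefore has order $2\sum_{i<m}(P_\chi(i)-b_i)$. Cut the graph of $P_\chi$ at all its lattice points, into $q$ segments say. A segment of width $m'$ contributes $m'-1$, so the total is $m-q$.

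On the other hand $R$ is a product of $q'$ rings of the form $\mathbb C[[t^{1/d}]]$, one for each irreducible factor of $\chi$. So its discriminant has order $m-q'$. The factors cut the graph at lattice points, whence $q'\leq q$. Since $R'\subset R$, we obtain $R'=R$.
\end{proof}

\subsection{The Polygon of the Null-Cone}\label{3.3}

Recall $P$ and the $\ell_i$ from \ref{1.4}. Let $\cB^\circ$ be the set of non-degenerate monic polynomials of degree $r$ with Newton polygon $P$ and $\ord a_i\geq\ell_i$ for all $i$.

Within the cylinder given by these inequalities, $\cB^\circ$ is defined by an open condition on the $r$ numbers $(t^{-\ell_i}a_i)(0)$. It is non-empty, since it contains the sum of the $t^{\ell_i}x^{r-i}$ over the vertices $(i,\ell_i)$ of $P$. So it is an irreducible cylinder.

Write $\chi_A=\det(x-A)$ for a square matrix $A$. Let $\cN^\circ$ be the set of $Y\in GL_r(\cO)$ such that $\chi_A\in\cB^\circ$ for $A=-Y^{-1}D$.

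\begin{lemma} $\cN^\circ$ is a dense open subset of $\cN_r$.
\end{lemma}

\begin{proof} By $(1)$ the coefficients of $\chi_A$ are $a_i=t^{n-\sigma_{r-i}}c_{r-i}/c_r$. For $i\leq k$ one has $n-\sigma_{r-i}+\lambda_{r-i}=\ell_i$. So the inequalities $\ord a_i\geq\ell_i$ say exactly that $Y\in\cN_r$. When they hold, the $r$ numbers above are $u_k/u_r,\dots,u_1/u_r,1/u_r$. Now apply Lemma \ref{2.3}.
\end{proof}

\section{Modification and Splitting}\label{4}

\subsection{Block Triangular Matrices}\label{4.1}

A matrix in $M_m(\cO)$ has \textit{type} $\nu=(\nu_1\geq\dots\geq\nu_m\geq0)$ if its Smith normal form is $\diag(t^{\nu_1},\dots,t^{\nu_m})$. This is decided modulo $t^{\nu_1+1}$.

Let $\cB_1,\dots,\cB_q$ be cylinders of monic polynomials, with degrees adding up to $r$. Define
$$Z(\cB_1,\dots,\cB_q)$$
to be the set of block upper triangular matrices in $M_r(\cO)$ of type $\lambda$ whose $j^{th}$ diagonal block has its characteristic polynomial in $\cB_j$, for all $j$. It is a cylinder in the module of block triangular matrices.

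We shall alter one diagonal block $B$ at a time. If it has size $m$ and $g\in GL_m(\cO)$, then $\hat g$ denotes the block diagonal matrix equal to $g$ on this block and to the identity on the others.

\subsection{Adapted Vectors}\label{4.2}

Take $B\in M_m(\cO)$ with $\chi_B$ non-degenerate of floor $b$, and set $L=\cO^m$. For $v\in L$ define
$$\Lambda(B,v)=\sum_{i=0}^{m-1}\cO\,t^{-b_i}h_i(B)v\subset F^m .$$
Call $v$ \textit{adapted} to $B$ if $L\subset\Lambda(B,v)$.

\begin{lemma} The adapted vectors form a dense open subset of $L$. The lattice $\Lambda(B,v)$ is the same for all of them.
\end{lemma}

\begin{proof} Since $\chi_B$ has distinct roots, $F^m$ is free of rank one over $F[x]/(\chi_B)$, with $x$ acting by $B$. By Lemma \ref{3.2} one has $\Lambda(B,v)=Rv$. So $v$ is adapted if and only if $Rv=RL$.

The ring $R$ is a product of discrete valuation rings, so $RL$ is free of rank one over $R$. It is generated by $v$ unless $v\in\mathfrak pRL$ for one of the finitely many maximal ideals $\mathfrak p$ of $R$. Each $L\cap\mathfrak pRL$ is a proper subspace of $L$ containing $tL$.
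\end{proof}

Set $\delta(B)=\dim\Lambda(B,v)/L$ for $v$ adapted.

\medskip
\textbf{N.B.} The lattice $t^{b_m}\Lambda(B,v)$ is spanned by the columns $t^{b_m-b_i}h_i(B)v$ of a matrix $H$ over $\cO$. The vector $v$ is adapted exactly when $t^{b_m}$ kills the cokernel of $H$. This condition is decided modulo $t^{b_m+1}$, and when it holds so is the value of $\delta(B)$, which is at most $mb_m$. Thus the sets considered next are cylinders.

\subsection{Modification}\label{4.3}

\begin{prop} Let $\cB,\cB'$ be irreducible cylinders of non-degenerate polynomials of degree $m$, all having the same floor $b$. Then there is a bijection
$$\Top Z(\dots,\cB,\dots)\to\Top Z(\dots,\cB',\dots),$$
the other entries being the same on both sides.
\end{prop}

\begin{proof} Write $Z,Z'$ for these two sets. Take $A\in Z$ with $B$ the block in question, and take $v$ adapted to $B$. Set $\Lambda=\Lambda(B,v)$. Let $\Lambda^*$ be the lattice of row vectors $\phi$ with $\phi\Lambda\subset\cO$. It has codimension $\delta(B)$ in the module of all row vectors over $\cO$.

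For $\phi\in\Lambda^*$ set $g=1+v\phi$. One has $\adj(x-B)=\sum_{i<m}h_i(B)x^{m-1-i}$ and $B\adj(x-B)=x\adj(x-B)-\chi_B$. Therefore
$$\chi_{gB}=\chi_B-\phi B\adj(x-B)v=(1+\phi v)\chi_B-x\,\phi\adj(x-B)v.$$
The co-ordinates $\phi_i=t^{-b_i}\phi h_i(B)v$, $0\leq i<m$, identify $\Lambda^*$ with $\cO^m$. In terms of them the coefficients of $\chi_{gB}$ are
$$a_i'=(1+\phi_0)a_i-t^{b_i}\phi_i\quad(0<i<m),\qquad a_m'=(1+\phi_0)a_m.\eqno(2)$$

Let $\mathscr A$ be the set of monic polynomials of degree $m$ whose $i^{th}$ coefficient is divisible by $t^{b_i}$ for all $i$. Since $\ord a_m=b_m$, equation $(2)$ shows that $\phi\mapsto\chi_{gB}$ is an $\cO$-affine isomorphism of $\Lambda^*$ onto $\mathscr A$. Let $\eta,\eta'$ be the codimensions of $\cB,\cB'$ in $\mathscr A$. We conclude that

\medskip
$(*)$. The $\phi\in\Lambda^*$ with $\chi_{gB}\in\cB'$ form an irreducible cylinder of row vectors, of codimension $\delta(B)+\eta'$.

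\medskip
For these $\phi$ the determinant $1+\phi v=a_m'/a_m$ of $g$ is a unit. So $\hat gA$ has type $\lambda$ and lies in $Z'$.

Let $\Gamma$ be the set of all such triples $(A,v,\phi)$. Define $\Gamma'$ in the same way with $\cB$ and $\cB'$ interchanged. Consider
$$\iota(A,v,\phi)=(\hat gA,v,\phi'),\qquad\phi'=-(1+\phi v)^{-1}\phi .$$
Since $g^{-1}=1+v\phi'$, this is an involution of the set of triples with $1+\phi v$ a unit, and it commutes with reduction.

The columns of $x-gB$ differ from those of $x-B$ by multiples of $v$. So Cramer's rule gives $\adj(x-gB)v=\adj(x-B)v$. As $\chi_{gB}$ and $\chi_B$ have the same floor, it follows that
$$\Lambda(gB,v)=\Lambda(B,v).$$
Hence $v$ is adapted to $gB$, $\delta(gB)=\delta(B)$ and $\phi'\in\Lambda(gB,v)^*$. Thus $\iota$ maps $\Gamma$ into $\Gamma'$, and by symmetry onto it.

Use a subscript $\delta$ for the subsets on which $\delta(B)=\delta$. Apply Lemma \ref{2.1} to the maps which forget first $\phi$ and then $v$, using $(*)$ and Lemma \ref{4.2}. We obtain bijections
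$$\Top Z_\delta\cong\Top\Gamma_\delta\cong\Top\Gamma'_\delta\cong\Top Z'_\delta,$$
and also $\codim Z_\delta+\delta+\eta'=\codim Z_\delta'+\delta+\eta$. The difference of the two codimensions is independent of $\delta$. So the same values of $\delta$ contribute to $\Top Z$ and to $\Top Z'$.
\end{proof}

\subsection{Splitting}\label{4.4}

The second operation factorises a block. It is a change of variables of the kind treated in \cite[Lemma 3.4]{DL}, and can be checked directly.

\begin{prop} Let $\chi_1\chi_2$ be non-degenerate. Then there is a bijection
$$\Top Z(\dots,[\chi_1],[\chi_2],\dots)\to\Top Z(\dots,[\chi_1\chi_2],\dots).$$
\end{prop}

\begin{proof} Write $Z',Z$ for these two sets and let $m=\deg\chi_1\chi_2$. Consider the map $GL_m(\cO)\times Z'\to Z$ given by $(g,A)\mapsto\hat gA\hat g^{-1}$.

It is surjective. Indeed for the block $B$ of an element of $Z$ one has $\chi_B=f_1f_2$ with $f_i\in[\chi_i]$, and the kernel of $f_1(B)$ is a $B$-stable direct summand of $\cO^m$.

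Let $\rho$ be the order of the resultant of $\chi_1,\chi_2$. Take $N>2\rho$ so large that all the cylinders involved are defined modulo $t^{N-\rho}$, and work modulo $t^N$. By equivariance it is enough to find the fibre over $A\in Z'$. It is the set of $g$ with $\hat g^{-1}A\hat g\in Z'$. Write
$$B=\begin{pmatrix}B_1&B_{12}\\0&B_2\end{pmatrix},\qquad g=\begin{pmatrix}g_{11}&g_{12}\\g_{21}&g_{22}\end{pmatrix},\qquad n_\psi=\begin{pmatrix}1&0\\\psi&1\end{pmatrix}.$$

Suppose that $g$ is in the fibre, and let $B_1'$ be the first diagonal block of $g^{-1}Bg$. Then $B_2g_{21}-g_{21}B_1'=0$. The determinant of the operator $\psi\mapsto B_2\psi-\psi B_1'$ is a resultant, of order $\rho$ by \ref{3.1}. So $g_{21}$ is divisible by $t^{N-\rho}$. Hence $g=n_\psi g'$, with $\psi$ divisible by $t^{N-\rho}$ and $g'$ invertible and block upper triangular.

For any such $\psi$ one has $\psi B_{12}\psi=0$. So the lower left block of $n_\psi^{-1}Bn_\psi$ is $B_2\psi-\psi B_1$, whilst its diagonal blocks agree with $B_1,B_2$ modulo $t^{N-\rho}$. Conjugation by $\hat g'$ preserves $Z'$. Thus $n_\psi g'$ is in the fibre if and only if $B_2\psi=\psi B_1$.

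The solutions of this equation modulo $t^N$ form a vector space of dimension $\rho$, and all are divisible by $t^{N-\rho}$. So the fibres are irreducible of constant dimension, and Lemma \ref{2.1} applies.
\end{proof}

\section{Components}\label{5}

\subsection{Passing to Matrices of Type $\lambda$}\label{5.1}

\begin{lemma} The components of $\cN$ are in bijection with $\Top Z(\cB^\circ)$.
\end{lemma}

\begin{proof} By \ref{2.2} and Lemma \ref{3.3}, the components of $\cN$ are in bijection with $\Top\cN^\circ$. Consider the map
$$GL_r(\cO)\times\cN^\circ\to Z(\cB^\circ),\qquad(g,Y)\mapsto-gY^{-1}Dg^{-1}.$$
Set $g_1=-gY^{-1}$. The fibre over $A$ is then the set of all invertible pairs $(g_1,g)$ with $g_1Dg^{-1}=A$. It is non-empty because $A$ has type $\lambda$. It is a coset of the group of invertible pairs with $g_1D=Dg$, which modulo $t^N$ is open in a vector space. Apply Lemma \ref{2.1}.
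\end{proof}

\subsection{Reduction to Triangular Matrices}\label{5.2}

\begin{prop} There are $z_1,\dots,z_r\in\mathbb C^*$ and a bijection between $\Top Z(\cB^\circ)$ and $\Top Z^\triangle$, where
$$Z^\triangle:=Z([x-z_1t^{\kappa_1}],\dots,[x-z_rt^{\kappa_r}]).$$
\end{prop}

\begin{proof} Cut the graph of $P$ at all its lattice points. Let the segments, from left to right, have widths $m_j$ and heights $d_j$. Each pair $m_j,d_j$ is coprime. Choose distinct non-zero scalars $y_j$. The product of the $x^{m_j}-y_jt^{d_j}$ is non-degenerate with Newton polygon $P$. By Proposition \ref{4.3} we may replace $\cB^\circ$ by its class. By Proposition \ref{4.4} we may then replace this class by the sequence of the classes of the factors.

Suppose that the sequence has an entry $[x^m-yt^d]$ with $m\geq2$ and $m,d$ coprime. Take integers $m',d'$ with $0<m'<m$ and $m'd-md'=1$. Then $0\leq d'<d$. Both $(m',d')$ and $(m-m',d-d')$ are coprime pairs, and their slopes lie strictly below and strictly above $d/m$. So
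$$\chi'=(x^{m'}-t^{d'})(x^{m-m'}-t^{d-d'})$$
is non-degenerate, and its polygon has vertices $(0,0),(m',d'),(m,d)$.

The triangle with these vertices has area $\frac12$, so it contains no other lattice point. Hence there is no integer $j$ with $P_{\chi'}(i)<j\leq id/m$, for any $i$. This means that $\chi'$ and $x^m-yt^d$ have the same floor. By Proposition \ref{4.3} we may replace the entry by $[\chi']$, and by Proposition \ref{4.4} we may split it.

Place the segments of all the entries end to end. The step just described does not change the integral parts of the heights of this path at integer points. So these remain equal to the $\lfloor P(i)\rfloor$. Repeat the step until every entry has degree one. The $i^{th}$ segment then has height $\kappa_i$.
\end{proof}

\subsection{Adding a Column}\label{5.3}

Set $\mathbf n(\nu)=\sum_j(j-1)\nu_j$. Recall that $\mu/\nu$ is a horizontal strip if $\mu_1\geq\nu_1\geq\mu_2\geq\nu_2\geq\cdots$. The following is a geometric form of the Pieri rule for the Hall algebra \cite[II.4]{M}.

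\begin{lemma} Fix $A'\in M_{i-1}(\cO)$ of type $\nu$ and $\alpha\in\cO$ of order $a$. For $w\in\cO^{i-1}$ let $\mu(w)$ be the type of $\left(\begin{smallmatrix}A'&w\\0&\alpha\end{smallmatrix}\right)$. Then $\mu(w)/\nu$ is a horizontal strip of $a$ boxes. Every $\mu$ with this property occurs, and the $w$ with $\mu(w)=\mu$ form an irreducible cylinder of codimension $\mathbf n(\mu)-\mathbf n(\nu)$.
\end{lemma}

\begin{proof} We can assume that $A'$ is in Smith normal form. Set $\nu_i=0$. For a partition $\mu$ with at most $i$ parts set $e_j(\mu)=\sum_{h\geq j}(\mu_h-\nu_h)$. The sum $\mu_j(w)+\dots+\mu_i(w)$ is the least order of a minor of size $i-j+1$. Listing these minors gives $e_1(\mu(w))=a$ and, for $2\leq j\leq i+1$,
$$e_j(\mu(w))=\min\Big(a,\ \nu_{j-1},\ \min_l\big(\ord w_l+\max(0,\nu_{j-1}-\nu_l)\big)\Big).\eqno(3)$$
When $j$ is increased by one, each term in $(3)$ drops by an amount between $0$ and $\nu_{j-1}-\nu_j$. Also $e_2(\mu(w))\leq a$. This proves the first assertion.

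Now fix a horizontal strip $\mu/\nu$ of $a$ boxes and write $e_j=e_j(\mu)$. If $\mu(w)=\mu$, then $(3)$ with $j=l+1$ gives $\ord w_l\geq e_{l+1}$ for all $l$.

Conversely suppose that $\ord w_l=e_{l+1}$ for all $l$. The $e_j$ are weakly decreasing, and by interlacing $e_j-e_{l+1}\leq\nu_{j-1}-\nu_l$ for $j\leq l\leq i$. So for $j\leq i$ every term in $(3)$ is at least $e_j$, with equality for $l=j-1$. Thus $\mu(w)=\mu$.

The required set is therefore dense in a linear subspace of codimension $\sum_{j\geq2}e_j=\mathbf n(\mu)-\mathbf n(\nu)$.
\end{proof}

\subsection{The Classification}\label{5.4}

Take $A\in Z^\triangle$ and let $\nu^i$ be the type of its upper left $i\times i$ corner. By Lemma \ref{5.3}, $\nu^i/\nu^{i-1}$ is a horizontal strip of $\kappa_i$ boxes, whilst $\nu^r=\lambda$. Writing $i$ in these boxes gives a semi-standard tableau $T$ of shape $\lambda$ and content $\kappa$. Let $Z_T$ be the set of $A\in Z^\triangle$ which give $T$.

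\begin{thm} For every $\lambda$, the components of $\cN$ are in bijection with the semi-standard tableaux of shape $\lambda$ and content $\kappa$. Their number is $K_{\lambda,\kappa}$.
\end{thm}

\begin{proof} Let $T$ be any such tableau. Build up $Z_T$ one column at a time, using Lemmas \ref{5.3} and \ref{2.1}. The $i^{th}$ diagonal entry ranges over an affine subspace of codimension $\kappa_i+1$. We find that $\Top Z_T$ has exactly one element, and that the codimension of $Z_T$ among triangular matrices is
$$\sum_{i=1}^r\big(\kappa_i+1+\mathbf n(\nu^i)-\mathbf n(\nu^{i-1})\big)=n+r+\mathbf n(\lambda).$$
This does not depend on $T$. Since $Z^\triangle$ is the disjoint union of the $Z_T$, the tableaux index $\Top Z^\triangle$. Conclude by Proposition \ref{5.2} and Lemma \ref{5.1}.
\end{proof}

\subsection{The Component of a Tableau}\label{5.5}

Each of our bijections comes from Lemma \ref{2.1}, so it can be followed on general points. This gives the following construction of the component $\mathscr C_T$ attached to $T$.

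Start from a general $A\in Z_T$ and undo the steps of \ref{5.2} in reverse order. To undo a splitting, conjugate by $\hat g$ with $g$ general. To undo a modification, choose a general vector $v$ and a general polynomial in the earlier cylinder, solve the linear equations $(2)$ for $\phi$, and multiply on the left by $\hat g$ with $g=1+v\phi$. At most $r$ modifications are needed.

Finally write the result as $-gY^{-1}Dg^{-1}$ and reduce $Y_{ij}$ modulo $t^{\min(\lambda_i,\lambda_j)}$. Then $\mathscr C_T$ is the closure of the set of points so obtained. Running the steps forwards from a general point of a component recovers its tableau.

\section{Weierstrass Sections}\label{6}

From now on we use $k\times k$ matrices, that is to say $p=k$ in \ref{2.2}.

\subsection{A Bordered Pencil}\label{6.1}

Let $\alpha,\beta,Q$ be a column, a row and a square matrix of size $d\geq1$ over $\mathbb C$. Set
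$$\Pi(x)=\begin{pmatrix}0&\beta\\\alpha&Q+x\end{pmatrix}.$$
Its determinant has degree less than $d$. Let $U$ be the span of the $Q^i\alpha$ and $U'$ the common kernel of the $\beta Q^i$. Expanding $\beta(Q+x)^{-1}\alpha$ at infinity shows that $\det\Pi$ is identically zero if and only if $U\subset U'$. The lemma below describes the Kronecker indices of $\Pi$ in this case.

\begin{lemma} Assume that $U\subset U'$, and set $\epsilon=\dim U$.

$(i)$. $\Pi(x)$ has corank one for all $x\in\mathbb C$ if and only if $U=U'$.

$(ii)$. In that case its right and left kernels are spanned by nowhere vanishing polynomial vectors of degrees $\epsilon$ and $d-\epsilon$. The $d$ coefficients of $\det\Pi$ have independent differentials at $(\alpha,\beta,Q)$.

$(iii)$. For each $\epsilon=0,\dots,d$, the triples with $U=U'$ of dimension $\epsilon$ form an irreducible set of codimension $d$.
\end{lemma}

\begin{proof} $(i)$. The map $\Pi(x)$ sends $\mathbb C\oplus U$ into $U$ and $\mathbb C\oplus U'$ into $U'$. The first of these maps is surjective, since $\alpha$ is cyclic in $U$. Dually the induced map $\mathbb C^d/U'\to\mathbb C\oplus\mathbb C^d/U'$ is injective. So the corank of $\Pi(x)$ is one more than that of $Q+x$ on $U'/U$. Hence $(i)$.

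$(ii)$. The right kernel contains the vector $\xi=\det((Q+x)|_U)\,(1,-(Q+x)^{-1}\alpha)$. Its entry $\xi_0$ is monic of degree $\epsilon$. Since $\alpha$ is cyclic in $U$, its other entries span the polynomials of degree less than $\epsilon$. Similarly there is a left kernel vector $\zeta$, with $d-\epsilon$ in place of $\epsilon$. Neither vanishes anywhere.

By $(i)$, $\adj\Pi(x)$ never vanishes either, so it is a non-zero constant times $\xi\zeta$. Up to this constant, the partial derivatives of $\det\Pi$ are the $\xi_i\zeta_l$ with $(i,l)\neq(0,0)$. These span all polynomials of degree less than $d$. Hence $(ii)$.

$(iii)$. Choose $U$ in the Grassmannian. Then choose $Q$ preserving $U$, $\alpha\in U$ and $\beta$ vanishing on $U$, subject to a non-empty open condition. The total dimension is $d^2+d$.
\end{proof}

\subsection{Regular Points}\label{6.2}

Set $n_j=k_1+\dots+k_j$. The indices $n_{j-1}+1,\dots,n_j$ form the $j^{th}$ \textit{group}. For $Y\in M_k(\cO)$ let $Y^{(j)}$ be the upper left $n_j\times n_j$ corner of $Y(0)$. Let $\Pi_j(x)$ be obtained from $Y^{(j)}$ by adding $x$ to the diagonal entries in the $j^{th}$ group. By $(1)$,
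$$\det\Pi_j(x)=\sum_{m=n_{j-1}}^{n_j}c_{m,0}\,x^{n_j-m}.\eqno(4)$$
So on $\cN_k$ the matrix $Y^{(1)}$ is nilpotent, and $\det\Pi_j$ is identically zero for $j\geq2$. For $j\geq2$ let $\epsilon_j$ be the least degree of a non-zero polynomial vector in the right kernel of $\Pi_j$.

\begin{prop} $(i)$. A point of $\cN_k$ is regular if and only if $\Pi_j(x)$ has corank at most one for all $j$ and all $x\in\mathbb C$.

$(ii)$. The components of the regular locus are the sets on which $\epsilon=(\epsilon_2,\dots,\epsilon_s)$ is constant. The values which occur are exactly those with $0\leq\epsilon_j\leq k_j$.
\end{prop}

\begin{proof} The differential at $Y$ of the generators is an $\cO$-linear map from $M_k(\cO)$ to $\bigoplus_m\cO/t^{\lambda_m}\cO$. By Nakayama's lemma, $Y$ is regular if and only if the differentials of $c_{1,0},\dots,c_{k,0}$ are independent at $Y(0)$.

If some $\Pi_j(x_0)$ has corank at least two, then the differential of $\det\Pi_j(x_0)$ vanishes. By $(4)$ this is a non-trivial linear relation, so $Y$ is not regular.

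Conversely assume the corank condition. Then $Y^{(1)}$ is a regular nilpotent matrix. Such matrices form an irreducible set of codimension $k_1$, on which $c_{1,0},\dots,c_{k_1,0}$ have independent differentials.

Take $j\geq2$ and fix $Y^{(j-1)}$, which has corank one. Constant row and column operations turn it into $\diag(1,\dots,1,0)$. Use its non-zero entries to clear their rows and columns in $\Pi_j$. This turns $\Pi_j$ into the direct sum of an identity matrix and a pencil $\Pi$ as in \ref{6.1}, with $d=k_j$. The entries of $\alpha,\beta,Q$, together with those which were cleared, are co-ordinates on the space of extensions of $Y^{(j-1)}$ to $Y^{(j)}$. By Lemma \ref{6.1}$(i),(ii)$, the $k_j$ new functions in $(4)$ have independent differentials in these co-ordinates. The earlier functions do not involve them. Hence $(i)$.

The least degrees $\epsilon_j$ and $k_j-\epsilon_j$ of right and left kernel vectors are both lower semicontinuous. So the set $\mathscr R_\epsilon$ of regular points with a given $\epsilon$ is open in $\cN_k$, and all its components have codimension $n$.

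Build up $\mathscr R_\epsilon$ by choosing first $Y^{(1)},\dots,Y^{(s)}$ and then the coefficients of $t,t^2,\dots$ in $Y$. At the first stages the fibres are irreducible of constant dimension by Lemma \ref{6.1}$(iii)$, and they are non-empty exactly when $0\leq\epsilon_j\leq k_j$. At the later stages they are affine spaces of constant dimension, by the independence of the differentials. By Lemma \ref{2.1}, $\Top\mathscr R_\epsilon$ has one element. Hence $(ii)$.
\end{proof}

\subsection{Constructing the Sections}\label{6.3}

We label arrows by $1$ or by a variable so that just one term of each invariant survives. Fittouhi and Joseph \cite[Sect. 5]{FJ} use this device to attach sections to components for parabolic adjoint action. The matrices obtained here are companion matrices of the kind introduced by Fiedler \cite{F}. The section of \cite{BB} is the case in which all indices are put on the same side.

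Fix $\epsilon$ with $0\leq\epsilon_j\leq k_j$. Write $1,2,\dots,k$ in a row, adding them one at a time at either end. Put the first group on the right. For $j\geq2$, put the first $\epsilon_j$ indices of the $j^{th}$ group on the left and the others on the right.

Draw an arrow labelled $1$ from each index to its right neighbour. For each $m$, draw an arrow labelled $f_m$ from the rightmost to the leftmost of $1,\dots,m$. For $m=1$ this is a loop. Here $f_m$ is an arbitrary polynomial in $t$ of degree less than $\lambda_m$.

Let $Y_\epsilon(f)$ be the matrix whose $(i,j)$ entry is the label of the arrow from $i$ to $j$, and is zero if there is none. The larger end-point of the arrow $f_m$ is $m$, so this entry is read modulo $t^{\lambda_m}$. Thus the $Y_\epsilon(f)$ form an affine subspace of $\mathfrak g_e^*$ of dimension $n$.

\begin{lemma} This subspace is a Weierstrass section, and it meets $\cN$ in a point of $\mathscr R_\epsilon$.
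\end{lemma}

\begin{proof} An arrow $f_m$ starts weakly to the right of the index $1$ and ends weakly to its left. Every other arrow moves one step to the right. So every cycle passes through $1$, and a cycle with no repeated vertex contains exactly one arrow $f_m$. Its vertices are then $1,\dots,m$. No two cycles are disjoint, so $(1)$ gives
$$c_m(Y_\epsilon(f))=(-1)^{m-1}f_m .$$
This proves the first assertion.

At $f=0$, the kernel of $\Pi_j(x)$ contains the vector whose entries, read along the row from the left, are $1,-x,\dots,(-x)^{\epsilon_j},0,\dots,0$. It vanishes nowhere and has degree $\epsilon_j$, which proves the second.
\end{proof}

\subsection{Components with a Section}\label{6.4}

\begin{thm} The following are equivalent for a component $\mathscr C$ of $\cN$.

$(i)$. $\cN$ is reduced at the generic point of $\mathscr C$.

$(ii)$. $\mathscr C$ contains a regular point.

$(iii)$. $\mathscr C$ has a Weierstrass section.

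\noindent Exactly $\mathbf w(\lambda)=\prod_{j=2}^s(k_j+1)$ components have these properties.
\end{thm}

\begin{proof} Since $\cN$ has codimension $n$, the equivalence of $(i)$ and $(ii)$ is the Jacobian criterion. By \ref{1.2}, $(iii)$ implies $(ii)$. The converse and the count follow from Proposition \ref{6.2}$(ii)$ and Lemma \ref{6.3}.
\end{proof}

\section{Reducedness}\label{7}

A complete intersection is reduced if it is generically reduced. So by Theorems \ref{5.4} and \ref{6.4} one has $K_{\lambda,\kappa}\geq\mathbf w(\lambda)$, and equality holds exactly when $\cN$ is reduced.

We use the following standard properties of $K_{\lambda,\mu}$, which is a weight multiplicity. It does not depend on the order of the entries of $\mu$, and it weakly decreases as the partition $\mu$ rises in the dominance order \cite[I.6, I.7]{M}. By duality, it is unchanged if every entry $y$ of $\lambda$ and of $\mu$, both written with $r$ entries, is replaced by $\lambda_1-y$ and the shape is reordered. Finally a hook with $a+1$ rows has $\binom{h-1}{a}$ fillings with a given content involving $h$ distinct letters.

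\subsection{The Reduced Cases}\label{7.1}

\begin{lemma} One has $K_{\lambda,\kappa}=\mathbf w(\lambda)$ if $\lambda$ is a rectangle, a hook, of the form $(p+1,p^{k-1})$, or satisfies $\lambda_1\leq3$ and $\lambda_2\leq2$.
\end{lemma}

\begin{proof} It is enough to show that $K_{\lambda,\kappa}\leq\mathbf w(\lambda)$.

Let $V_\lambda$ be the simple $\mathfrak{gl}(k)$-module of highest weight $\lambda$. The simple $\mathfrak{gl}(r)$-module of highest weight $(\lambda,0)$ is a quotient of the generalised Verma module $S(\mathbb C^k)\otimes V_\lambda$. The weights of $S(\mathbb C^k)$ have multiplicity one, so $K_{\lambda,\kappa}\leq\dim V_\lambda$. This dimension is $1$ for a rectangle and $k$ for $(p+1,p^{k-1})$, as required.

For a hook which is not a rectangle, $\mathbf w(\lambda)=k$. At most $k+1$ letters occur, so $K_{\lambda,\kappa}\leq\binom k{k-1}=k$.

Take $\lambda=(2^a,1^b)$ with $a,b\geq1$. Up to order $\kappa=(2^{a-1},1^{b+2})$. The first $a-1$ letters fill the first $a-1$ rows. There remain $b+1=\mathbf w(\lambda)$ standard fillings of $(2,1^b)$.

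Take $\lambda=(3,2^a,1^b)$ with $a\geq1$ and $b\geq0$. Up to order $\kappa=(2^{a+1},1^{b+1})$. The first $a+1$ letters fill either $(2^{a+1})$, in one way, or $(3,2^{a-1},1)$, in $a$ ways. In both cases there remain one box and a separate column of $b$ boxes, with $b+1$ standard fillings. The total is $(a+1)(b+1)=\mathbf w(\lambda)$.
\end{proof}

\subsection{Adding a Part}\label{7.2}

Suppose that $k\geq2$ and set $\lambda^-=(\lambda_1,\dots,\lambda_{k-1})$.

\begin{lemma} If the null-cone for $\lambda^-$ has a component with no regular point, then so has the null-cone for $\lambda$.
\end{lemma}

\begin{proof} View this component as a cylinder $\mathscr C^-\subset M_{k-1}(\cO)$, of codimension $n-\lambda_k$. Let $X$ be the set of $Y\in M_k(\cO)$ whose upper left corner lies in $\mathscr C^-$, whose last row is divisible by $t^{\lambda_k}$, and whose other rows are independent modulo $t$.

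By Lemma \ref{2.3}, a general point of $\mathscr C^-$ is a corner of an invertible $k\times k$ matrix, so it has corank at most one modulo $t$. Hence $X$ is non-empty. It is irreducible of codimension $n+(k-1)\lambda_k$.

By \ref{2.2} we may treat the last row as zero when computing the invariants, which shows that $X\subset\cN_k$. Each pencil of the corner is either a pencil of $Y$, or is the upper left block of one with zeros below it. So by Proposition \ref{6.2}$(i)$ no point of $X$ is regular.

Let $g$ differ from the identity only in the first $k-1$ entries $\gamma_1,\dots,\gamma_{k-1}$ of its last row, these being polynomials of degree less than $\lambda_k$. Then $h=D^{-1}gD$ lies in $GL_k(\cO)$. The linear automorphism $Y\mapsto Y'=gYh^{-1}$ preserves $\det(D+xY)$, so it preserves $\cN_k$ and its regular locus.

For $Y\in X$ the first $k-1$ rows of $Y'$ are independent modulo $t$. Modulo $t^{\lambda_k}$ its last row is their linear combination with coefficients $\gamma_i$. So $Y'$ determines $g$, and hence $Y$. The $Y'$ therefore form an irreducible subset of $\cN_k$ of codimension $n$. Its closure is a component, and has no regular point since regularity is an open condition.
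\end{proof}

\subsection{A Lower Bound}\label{7.3}

\begin{lemma} Let $\kappa'$ be a sequence of $r$ non-negative integers with sum $n$, such that $\kappa_1'+\dots+\kappa_m'\geq\sigma_{m-1}$ for all $m$. Then $K_{\lambda,\kappa}\geq K_{\lambda,\kappa'}$.
\end{lemma}

\begin{proof} Arrange both sequences in decreasing order, which preserves the hypothesis. It is enough to show that $\kappa'$ dominates $\kappa$. By \ref{1.4}, $\kappa$ now consists of $m_0$ nearly equal parts with sum $\sigma_{m_0-1}$, followed by $\lambda_{m_0},\dots,\lambda_k$. For $m\geq m_0$ its $m^{th}$ partial sum is $\sigma_{m-1}$. For $m<m_0$ it is the least possible for a decreasing sequence of $m_0$ integers with sum at least $\sigma_{m_0-1}$.
\end{proof}

\subsection{The Minimal Non-reduced Cases}\label{7.4}

\begin{lemma} One has $K_{\lambda,\kappa}>\mathbf w(\lambda)$ in the following cases.

$(i)$. $\lambda=(p,q)$ with $q\geq2$ and $p-q\geq2$.

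$(ii)$. $\lambda=(p^a,q)$ with $a\geq2$, $p\geq3$ and $p>q\geq1$.

$(iii)$. $\lambda=(p+1,p^a,q)$ with $a\geq1$, $p\geq3$ and $p>q\geq1$.
\end{lemma}

\begin{proof} Here $\mathbf w(\lambda)$ is respectively $2$, $2$ and $2a+2$. We apply Lemma \ref{7.3} to $\kappa'=(\mu,q)$, where respectively
$$\mu=(p-2,2),\qquad\mu=(p^{a-2},p-1,p-1,2),\qquad\mu=(p^a,p-1,2).$$
Its hypothesis is immediate in each case.

$(i)$. Take the content in the order $(q,p-2,2)$. After the first letter is placed, there remain two rows of lengths $p-q$ and $q$ with no column in common. The second may contain $0$, $1$ or $2$ copies of the last letter. So $K_{\lambda,\kappa'}=3$.

In the other two cases, let $\nu$ be obtained by removing a box from $(\lambda^-,1)$. Since $q<p$, $\lambda/\nu$ is a horizontal strip of $q$ boxes. Hence $K_{\lambda,(\mu,q)}\geq K_{(\lambda^-,1),(\mu,1)}$, and it is enough to compute the latter.

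$(ii)$. By duality this is the Kostka number of shape $(p,p-1)$ and content $(p-1,p-2,1,1)$. After the first letter is placed, there remain one box and a separate row. Any of the three other letters can go in the box, so the number is $3$.

$(iii)$. By duality this is the Kostka number of shape $(p+1,p,1^a)$ and content $(p,p-1,2,1^a)$. After the first letter is placed, there remain one box and a separate hook $(p,1^a)$. If the box takes one of the two repeated letters, then the hook has $a+1$ fillings. If it takes one of the $a$ other letters, then the hook has one filling. The total is $3a+2$.
\end{proof}

\subsection{Irreducible and Reduced Null-Cones}\label{7.5}

\begin{thm} The null-cone $\cN$ is irreducible if and only if $\lambda$ is a rectangle. It is reduced if and only if $\lambda$ is a rectangle, a hook, of the form $(p+1,p^{k-1})$, or satisfies $\lambda_1\leq3$ and $\lambda_2\leq2$.
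\end{thm}

\begin{proof} For a rectangle $K_{\lambda,\kappa}=1$ by Lemma \ref{7.1}, and otherwise $\mathbf w(\lambda)\geq2$. This gives the first assertion. The listed null-cones are reduced by the same lemma.

Suppose that $\lambda$ is not in the list. It is not a hook, so $\lambda_2\geq2$. If $\lambda_1-\lambda_2\geq2$, then its first two parts are as in Lemma \ref{7.4}$(i)$. Otherwise $\lambda_2\geq3$, and $\lambda$ has a non-zero part smaller than $\lambda_2$. Then it begins with a partition as in Lemma \ref{7.4}$(ii)$ or $(iii)$. In all cases the null-cone for this initial partition has a component with no regular point. By repeated use of Lemma \ref{7.2} so has $\cN$, which is therefore not reduced.
\end{proof}

\section{Examples}\label{8}

\textbf{Example 1.} Take $\lambda=(4,2)$. Then $\kappa=(2,2,2)$ and there are three components. Two of them have Weierstrass sections. The third is non-reduced, in agreement with \cite{Y}.

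\medskip
\textbf{Example 2.} Take $\lambda=(4,3,1)$. Then $(\ell_0,\dots,\ell_4)=(0,1,4,8,8)$, the slopes of $P$ are $1,\frac73,\frac73,\frac73$, and $\kappa=(1,2,2,3)$. In \ref{5.2} the segment of width $3$ and height $7$ breaks into $(1,2)$ and $(2,5)$, and the latter into $(1,2)$ and $(1,3)$. The five tableaux are
$$\begin{array}{l}1223\\344\\4\end{array}\qquad
\begin{array}{l}1224\\334\\4\end{array}\qquad
\begin{array}{l}1233\\244\\4\end{array}\qquad
\begin{array}{l}1234\\234\\4\end{array}\qquad
\begin{array}{l}1234\\244\\3\end{array}.$$
Since $\mathbf w(\lambda)=4$, exactly one component is non-reduced. It can be seen directly. After $c_1$ is used to eliminate $Y_{11}$, four equations remain:
$$Y_{12}Y_{21}+tY_{22}^2+t^2Y_{13}Y_{31}\equiv0\pmod{t^3},\qquad\det Y(0)=0.$$
If $Y_{12},Y_{21},Y_{22}$ vanish at $t=0$, then these reduce to the single equation $Y_{12}'(0)Y_{21}'(0)+Y_{13}(0)Y_{31}(0)=0$. This is again four conditions, and no such point is regular because $Y^{(2)}=0$.

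\section{Index of Notation}\label{9}

\noindent
\ref{1.1}. $\lambda,k,\mathscr I,\cN$.\\
\ref{1.4}. $r,\sigma_m,\ell_i,P,\kappa,m_0,k_j,s,\mathbf w(\lambda)$.\\
\ref{2}. $\cO,F,\ord$.\\
\ref{2.1}. $\Top X$.\\
\ref{2.2}. $D,c_m,c_{m,a},\cN_p$.\\
\ref{3.1}. $P_\chi,b_i,[\chi]$.\\
\ref{3.2}. $h_i,R$.\\
\ref{3.3}. $\cB^\circ,\cN^\circ,\chi_A$.\\
\ref{4.1}. $Z(\cB_1,\dots,\cB_q),\hat g$.\\
\ref{4.2}. $\Lambda(B,v),\delta(B)$.\\
\ref{5.2}--\ref{5.5}. $Z^\triangle,\mathbf n(\nu),Z_T,\mathscr C_T$.\\
\ref{6.2}. $Y^{(j)},\Pi_j,\epsilon_j,\mathscr R_\epsilon$.

\end{document}
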